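\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,tikz-cd}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{Relative group trisections via curves on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Castro, Joseph, and McFaddin introduced relative group trisections and stated a one-to-one correspondence between them and relative trisections of $4$--manifolds with boundary. We give a simpler proof. Two elementary lemmas about curves are applied first to the central surface, where they produce the three compression bodies, and then to three closed surfaces, where they produce the boundary of the $4$--manifold. No open book is constructed, and in general the trisection does not induce one. We determine exactly when it does, and give a genus $2$ example in which it does not.
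\end{abstract}

\maketitle

\section{Introduction}

This paper is about recovering a trisected $4$--manifold with non-empty, connected boundary from a diagram of groups. A trisection, as introduced by Gay and Kirby \cite{GK}, cuts a $4$--manifold $X$ into three $1$--handlebodies. The fundamental groups of $X$, of the pieces, and of their intersections form a cube. Abrams, Gay, and Kirby \cite{AGK} showed that this cube determines $X$ and its trisection when $X$ is closed. Castro, Joseph, and McFaddin defined \emph{relative group trisections} and gave the following extension as their main result \cite[Theorem 3.7]{CJM}.

\begin{theorem*}[see \ref{thm:main}]
Taking fundamental groups defines a bijection from diffeomorphism classes of $(g,k;p,b)$-trisected $4$--manifolds to isomorphism classes of $(g,k;p,b)$-group trisections. In addition, every isomorphism between the cubes of two trisected manifolds is induced by a diffeomorphism.
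\end{theorem*}

Our aim is a simple and complete proof. The boundary of a piece $X_i$ consists of two compression bodies, whose union we call $M_i$, together with $N_i=X_i\cap\partial X$. The argument in \cite{CJM} builds the compression bodies using band sums and gets their uniqueness from Dehn's lemma. It then treats $N_i$ separately, as a third of an open book, by means of a gluing result for sutured manifolds \cite[Corollary 14]{CGP}. We observe that the second step is another instance of the first: $N_i$ is the handlebody determined by the kernel of $\pi_1(\partial M_i)\to\pi_1(M_i)$. One existence lemma and one uniqueness lemma therefore supply all six $3$--dimensional pieces. Both are short arguments with curves on a surface, and no band sums, Dehn's lemma, or sutured manifolds are needed. What remains is to fill in the $X_i$ as in the closed case.

The scope of the theorem needs a comment. A trisection here is a decomposition as in \cite[Definition 3.1]{CJM} whose cube has pushout faces, as the statement presupposes. This includes all the relative trisections of \cite{GK,CGP}. Those also induce an open book on $\partial X$, and the proof in \cite{CJM} asserts that the trisection built from a group trisection does the same. That assertion is false in general. It rests on \cite[Corollary 14]{CGP}, whose hypothesis on $M_i$ does not follow from the freeness of $\pi_1(M_i)$. If an open book is made part of the definition, then $\pi_1$ remains injective but is no longer surjective, and the correct statement is the following. In it, $P$ is the surface of genus $p$ with $b$ boundary components.

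\begin{theorem*}[see \ref{thm:openbook} and \ref{ex:nobook}]
The trisections that induce an open book correspond to the group trisections in which each of the three groups $Z_k$ has a homomorphism to $\pi_1(P)$ respecting the boundary elements. There is a $(2,2;1,1)$-trisection of $\Z$ without this property.
\end{theorem*}

The tools in our two lemmas are classical. Jaco \cite{Jaco} realized surjections from closed surface groups to free groups by handlebodies. The use of transversality and the Hopf property for this purpose is taken from Leininger and Reid \cite[Lemmas 2.1 and 2.2]{LR}, on whom \cite{CJM} also draws; a version for tangles appears in \cite{BKKLR}. Our uniqueness argument is the standard surgery along a returning arc, or wave; see for instance \cite[Section 5]{HH}. The closest precursor of our description of $N_i$ is the proof of \cite[Lemma 13]{CGP}, which uses null-homotopic curves on $\partial M_i$ when $M_i$ is already known to be standard.

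\subsection*{Organization}
Section~\ref{sec:defs} contains the definitions, and Section~\ref{sec:proof} contains the whole proof of the main theorem. The later sections are not needed for that proof. Section~\ref{sec:book} treats open books, Section~\ref{sec:examples} gives two examples, and Section~\ref{sec:final} collects some remarks.

\subsection*{Conventions and Notation}
Manifolds are smooth, compact, and oriented. As usual, corners are rounded when necessary, and diffeomorphisms of adjacent pieces that agree on their common faces are combined using collars. A diffeomorphism \emph{rel $F$} is one that restricts to the identity on $F$. A closed curve \emph{lies in} a normal subgroup if its conjugacy class does. Indices on the pieces of a trisection are read modulo $3$. By the \emph{Hopf property} we mean that a surjection between free groups of the same finite rank is an isomorphism.

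\section{Relative trisections of groups and $4$--manifolds}\label{sec:defs}

Fix integers $g\geq p\geq0$, $b\geq1$, and $k\geq0$, and put $l=2p+b-1$. Let $\Sigma_g^b$ be a connected surface of genus $g$ with $b$ boundary components and an interior basepoint, and let $P=\Sigma_p^b$. We use the groups
\begin{align*}
S&=\pi_1(\Sigma_g^b)=\Big\langle x_1,y_1,\dots,x_g,y_g,w_1,\dots,w_b \;\Big|\; \textstyle\prod[x_i,y_i]=\prod w_j\Big\rangle,\\
\Pi&=\pi_1(P)=\Big\langle \zeta_1,\eta_1,\dots,\zeta_p,\eta_p,\omega_1,\dots,\omega_b \;\Big|\; \textstyle\prod[\zeta_i,\eta_i]=\prod \omega_j\Big\rangle,\\
C&=\Pi*\langle\delta_1,\dots,\delta_{g-p}\rangle.
\end{align*}
The $w_j$ and $\omega_j$ represent the oriented boundary components, and $[x,y]=xyx^{-1}y^{-1}$. The groups $\Pi$ and $C$ are free of ranks $l$ and $g+p+b-1$. Let $Z_k$ be the free group of rank $k$.

\subsection{Group trisections}

\begin{definition}\label{def:group}
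A \emph{$(g,k;p,b)$-group trisection} is a commutative cube of surjections
\[
\begin{tikzcd}[row sep=scriptsize]
 & C \arrow[r]\arrow[dr] & Z_k \arrow[dr] & \\
S \arrow[ur,"h_1"]\arrow[r,"h_2"]\arrow[dr,"h_3"'] & C \arrow[ur,crossing over]\arrow[dr] & Z_k \arrow[r] & G\\
 & C \arrow[r]\arrow[ur,crossing over] & Z_k \arrow[ur] &
\end{tikzcd}
\]
whose faces are pushouts, and in which $h_i(w_j)$ is conjugate to $\omega_j$ for all $i$ and $j$. An \emph{isomorphism} of group trisections is an isomorphism of cubes whose component on $S$ permutes the conjugacy classes of $w_1,\dots,w_b$.
\end{definition}

Put $K_i=\ker h_i$. The conditions on the cube say that its vertices are $S$ and the quotients $S/K_i$, $S/K_iK_{i+1}$, and $S/K_1K_2K_3$. An isomorphism is thus the same as an automorphism of $S$ that permutes the boundary classes and carries each $K_i$ to the corresponding kernel $K_i'$. The condition on boundary classes is imposed because the free group $S$ does not itself remember $\partial\Sigma_g^b$.

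In \cite[Definition 3.3]{CJM} one asks for the equality $h_i(w_j)=\omega_j$. Our definition includes all such cubes. We allow conjugates so that every trisected manifold has a group trisection; see Example~\ref{ex:ball}.

\subsection{Compression bodies}\label{sub:compression}

Let $F$ be a connected surface, possibly closed. A \emph{multicurve} $c$ is a finite union of disjoint simple closed curves in the interior of $F$. Write $F_c$ for the result of surgery on $c$. The \emph{compression body} $W(c)$ is obtained from $F\times[0,1]$ by attaching $2$--handles along $c\times\{1\}$ and filling each sphere component of $F_c$ with a ball. We identify $F$ with $F\times\{0\}$. The map $\pi_1(F)\to\pi_1(W(c))$ is onto, and its kernel is the normal closure $K(c)$ of the components of $c$.

Viewed from the other end, $W(c)$ is made by attaching $1$--handles to balls and to thickened components of $F_c$. Hence each component of $F_c$ is $\pi_1$--injective in $W(c)$. Two cases will matter, and in both $F\setminus c$ is connected.
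\begin{itemize}
\item If $F=\Sigma_g^b$ and $c$ has $g-p$ components, then $F_c\cong P$, and we say that $W(c)$ has \emph{type $(g,p,b)$}. There is an isomorphism $\pi_1(W(c))\cong C$ taking each $w_j$ to a conjugate of $\omega_j$.
\item If $F$ is closed of genus $l$ and $c$ has $l$ components, then $W(c)$ is a handlebody. Every handlebody bounded by $F$ arises in this way.
\end{itemize}

\subsection{Trisected manifolds}

Given a decomposition $X=X_1\cup X_2\cup X_3$, write
\[
\Sigma=X_1\cap X_2\cap X_3,\qquad W_i=X_{i-1}\cap X_i,\qquad M_i=W_i\cup W_{i+1},\qquad N_i=X_i\cap\partial X.
\]

\begin{definition}\label{def:manifold}
A \emph{$(g,k;p,b)$-trisection} of a $4$--manifold $X$ is such a decomposition, with $\partial X_i=M_i\cup_{\partial M_i}N_i$, for which
\begin{enumerate}[i)]
\item $X_i\cong\natural^kS^1\times B^3$;
\item $\Sigma\cong\Sigma_g^b$;
\item $W_i$ is a compression body of type $(g,p,b)$ on $\Sigma$, and $P_i=W_i\cap\partial X$ is the closure of $\partial W_i\setminus\Sigma$, a copy of $P$;
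\item $N_i\cong P\times I$, that is, $N_i$ is a handlebody of genus $l$;
\item inclusion induces an isomorphism $\pi_1(M_i)\to\pi_1(X_i)$.
\end{enumerate}
We orient $\Sigma$ so that $X_1,X_2,X_3$ circle it in the positive direction. A diffeomorphism of trisected manifolds preserves the orientation and each $X_i$.
\end{definition}

Conditions i)--iii) are those listed in \cite[Definition 3.1]{CJM}. Condition iv) is the one described there as implicit, with the $3$--dimensional $P\times I$ in place of $P$. By van Kampen's theorem, v) says exactly that the three faces of the cube containing $\pi_1(\Sigma)$ are pushouts, so it is needed for $\pi_1$ to take values in group trisections.

Identify $\Sigma$ with $\Sigma_g^b$ as an oriented surface, and let $K_i$ be the kernel of $S\to\pi_1(W_i)$. Then $\pi_1(W_i)=S/K_i$ and $\pi_1(X_i)=S/K_iK_{i+1}$. Gluing $X_1$ to $X_2$ along $W_2$ gives the group $S/K_1K_2K_3$, and by v) attaching $X_3$ along $M_3$ does not change it. So the cube of fundamental groups is a group trisection. Changing the identification of $\Sigma$ changes this cube by an isomorphism.

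\section{From group trisections to $4$--manifolds with boundary}\label{sec:proof}

\subsection{Two lemmas on curves}

Throughout this subsection $F$ is a connected surface, with or without boundary.

\begin{lemma}[Existence]\label{lem:exist}
Let $A$ be a free group of finite rank, and let $h\colon\pi_1(F)\to A*\langle\delta_1,\dots,\delta_n\rangle$ be a surjection taking each boundary component into a conjugate of $A$. Then there is a multicurve $c$ with $n$ components such that $F\setminus c$ is connected and $K(c)\subset\ker h$.
\end{lemma}

\begin{proof}
Realize $h$ by a map $f$ from $F$ to a wedge of circles, with one circle for each free generator of $A$ and one for each $\delta_i$. By hypothesis we may arrange that $f(\partial F)$ lies in the circles belonging to $A$. Make $f$ transverse to a point $q_i$ of the $\delta_i$ circle, other than the wedge point. The sets $c_i=f^{-1}(q_i)$ are disjoint multicurves, and each of their components lies in $\ker h$ because $f$ is constant on it.

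A loop that $h$ sends to $\delta_i$ meets $c_i$ an odd number of times and every other $c_j$ an even number of times. So the classes of $c_1,\dots,c_n$ are independent in $H_1(F,\partial F;\Z/2)$. We can therefore choose $n$ independent curves among all their components; let $c$ be the union of these. If $c$ separated $F$, the frontier of one complementary region would give a relation among them.
\end{proof}

\begin{lemma}[Uniqueness]\label{lem:unique}
If $K(c)=K(d)$, then $W(c)$ and $W(d)$ are diffeomorphic rel $F$.
\end{lemma}

\begin{proof}
Let $e$ be a simple closed curve that is disjoint from $c$ and lies in $K(c)$. By $\pi_1$--injectivity, $e$ is null-homotopic in $F_c$, so it bounds a disk there. A $2$--handle attached along $e$ thus splits off a sphere, and cancels against the ball filling that sphere. Hence $W(c\cup e)\cong W(c)$ rel $F$. When $c$ and $d$ are disjoint, adding one curve at a time gives $W(c)\cong W(c\cup d)\cong W(d)$.

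In general, make $c$ and $d$ transverse and induct on $|c\cap d|$. The components of $c$ bound disjoint disks in $W(c)$. Each lift of such a disk separates the universal cover of $W(c)$, so the graph dual to the lifted disks is a tree. A component of $d$ that meets $c$ lifts to a closed loop, since it lies in $K(c)$. This loop traces a closed edge path in the tree, which must backtrack. Thus $d$ contains an arc $a$, meeting $c$ only at its two endpoints, whose lift leaves a lifted disk and returns to it from the same side.

Let $c_0$ be the component of $c$ containing $\partial a$. A thin neighborhood of $c_0\cup a$ is a pair of pants, bounded by a parallel copy of $c_0$ and two curves $e_1,e_2$. Each $e_j$ follows $a$ and then an arc of $c_0$, so it lifts to a closed loop and lies in $K(c)$. Conversely, $c_0$ lies in the normal closure of $e_1$ and $e_2$. So $c'=(c\setminus c_0)\cup e_1\cup e_2$ satisfies $K(c')=K(c)$. The $e_j$ run alongside $a$ without meeting $d$, and they miss the two crossings at $\partial a$, so $|c'\cap d|=|c\cap d|-2$. Since $c'$ can be pushed off $c$, the first paragraph gives $W(c)\cong W(c')$, and induction gives $W(c')\cong W(d)$.
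\end{proof}

\subsection{The boundary pieces}

The same two lemmas now produce the $N_i$.

\begin{lemma}\label{lem:cap}
Let $M$ be a connected $3$--manifold with free fundamental group and with connected boundary of genus $l$. There is a handlebody $N$ bounded by $\partial M$ for which $\pi_1(M)\to\pi_1(M\cup N)$ is an isomorphism, and $N$ is unique up to diffeomorphism rel $\partial M$.
\end{lemma}

\begin{proof}
Let $H$ be the image of $\pi_1(\partial M)$ in $\pi_1(M)$, and let $h\colon\pi_1(\partial M)\to H$ be the induced surjection. The group $H$ is free of some finite rank $n$. By Poincar\'e--Lefschetz duality the map $H_1(\partial M;\Q)\to H_1(M;\Q)$ has rank $l$ \cite[Lemma 3.5]{Hatcher}. It factors through $H_1(H;\Q)$, so $n\geq l$. Lemma~\ref{lem:exist}, with $A$ trivial, gives a non-separating multicurve $c\subset\partial M$ with $n$ components and $K(c)\subset\ker h$. Such a multicurve has at most $l$ components. Hence $n=l$, and $W(c)$ is a handlebody.

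For any handlebody $N=W(d)$ bounded by $\partial M$, van Kampen's theorem identifies $\pi_1(M\cup N)$ with the quotient of $\pi_1(M)$ by the normal closure of $h(K(d))$. So $N$ has the required property if and only if $K(d)\subset\ker h$. This holds for $d=c$. Whenever it holds, $h$ induces a surjection $\pi_1(N)\to H$ of free groups of rank $l$, so $K(d)=\ker h$ by the Hopf property. Uniqueness follows from Lemma~\ref{lem:unique}.
\end{proof}

\subsection{The correspondence}

We quote three classical theorems. The first two are also used in \cite{AGK,CJM}. The third serves only to pass to isomorphism classes.
\begin{enumerate}[(A)]
\item (Perelman; see \cite[Theorem 0.1]{MT}.) A closed, connected, oriented $3$--manifold whose fundamental group is free of rank $k$ is diffeomorphic to $\#^kS^1\times S^2$.
\item (Laudenbach--Po\'enaru \cite{LP}; Cerf \cite{Cerf} for $k=0$.) Every diffeomorphism of $\#^kS^1\times S^2$ extends over $\natural^kS^1\times B^3$.
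\item (Dehn--Nielsen--Baer; see \cite[Section 5.7]{ZVC}.) An automorphism of $S$ that permutes the conjugacy classes of the $w_j$ is induced by a pointed, orientation-preserving diffeomorphism of $\Sigma_g^b$.
\end{enumerate}

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}[a)]
\item Every $(g,k;p,b)$-group trisection $T$ is the cube of fundamental groups of a $(g,k;p,b)$-trisected $4$--manifold $\mathcal M(T)$ with central surface $\Sigma_g^b$.
\item Every isomorphism between the cubes of two trisected $4$--manifolds is induced by a pointed diffeomorphism of trisected manifolds.
\end{enumerate}
Consequently $\mathcal M$ is well defined from isomorphism classes to diffeomorphism classes, and it is a two-sided inverse of $\pi_1$.
\end{theorem}

\begin{proof}
a) Let $\Sigma=\Sigma_g^b$. Applying Lemma~\ref{lem:exist} to $h_i$, with $A=\Pi$, gives a compression body $W_i$ of type $(g,p,b)$ such that $h_i$ factors through $\pi_1(W_i)$. The resulting surjection $\pi_1(W_i)\to C$ is an isomorphism by the Hopf property. Under this parametrization, the inclusion $\Sigma\subset W_i$ induces $h_i$.

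The manifold $M_i=W_i\cup_\Sigma(-W_{i+1})$ has fundamental group $S/K_iK_{i+1}\cong Z_k$. Its boundary is two copies of $P$ glued along $\partial P$, a connected surface of genus $l$. Let $N_i$ be the handlebody given by Lemma~\ref{lem:cap}. The closed manifold $M_i\cup N_i$ has fundamental group $Z_k$, so by (A) it is the boundary of a copy $X_i$ of $\natural^kS^1\times B^3$. Glue $X_{i-1}$ to $X_i$ along $W_i$ for each $i$, so that the three pieces close up around $\Sigma$ like three sectors of $\Sigma\times D^2$. The result is an oriented $4$--manifold $\mathcal M(T)$ with connected boundary $N_1\cup N_2\cup N_3$.

Conditions i)--iv) of Definition~\ref{def:manifold} hold by construction. Condition v) holds because both maps $\pi_1(M_i)\to\pi_1(\partial X_i)\to\pi_1(X_i)$ are isomorphisms. The cube of $\mathcal M(T)$ begins with the maps $h_1,h_2,h_3$, and its other vertices are their pushouts, so it is $T$.

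b) Suppose we are given an isomorphism between the cubes of $X$ and $X'$. By (C), its component on $S$ is induced by a pointed, orientation-preserving diffeomorphism $\Sigma\to\Sigma'$. This carries $K_i$ to $K_i'$, so by Lemma~\ref{lem:unique} it extends to diffeomorphisms $W_i\to W_i'$, and hence to $M_i\to M_i'$. Conditions iv) and v) say that $N_i$ and $N_i'$ are the handlebodies of Lemma~\ref{lem:cap}, so the map extends to $\partial X_i\to\partial X_i'$. By (B) it extends to $X_i\to X_i'$. These three extensions agree on the $W_i$ and combine to a diffeomorphism $X\to X'$ of trisected manifolds. It induces the given isomorphism on $S$, and therefore on every quotient of $S$ in the cube.

Finally, a) says that $\pi_1(\mathcal M(T))=T$. Then b) shows that isomorphic cubes have diffeomorphic images under $\mathcal M$, and that $\mathcal M(\pi_1(X))\cong X$.
\end{proof}

\section{Open books}\label{sec:book}

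The boundary of the handlebody $N_i$ is $P_i\cup P_{i+1}$. We say that a trisection \emph{induces an open book} if, for each $i$, there is a diffeomorphism $N_i\cong P_i\times I$ taking $P_i$ to $P_i\times\{0\}$. The three products then form an open book on $\partial X$ with binding $\partial\Sigma$, having the $P_i$ among its pages.

We use Stallings' product theorem in the following form \cite[Theorem 10.2]{Hempel}. If $N$ is a handlebody and $R\subset\partial N$ is a compact, connected surface with boundary for which $\pi_1(R)\to\pi_1(N)$ is an isomorphism, then $(N,R)\cong(R\times I,R\times\{0\})$.

\begin{theorem}\label{thm:openbook}
A trisection induces an open book if and only if its cube has the following property.
\begin{itemize}
\item[$(*)$] Each of the three groups $Z_k$ admits a homomorphism to $\Pi$ that sends the image of every $w_j$ to a conjugate of $\omega_j$.
\end{itemize}
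Hence $\pi_1$ and $\mathcal M$ restrict to inverse bijections between classes of trisections inducing an open book and classes of group trisections satisfying $(*)$.
\end{theorem}

\begin{proof}
Write $N_i=W(c)$ with $c$ non-separating. By the proof of Lemma~\ref{lem:cap}, the components of $c$ are null-homotopic in $M_i$. By Dehn's lemma they bound disjoint disks there. A neighborhood of the union of $\partial M_i$ with these disks is a copy of $N_i$ with a ball removed. So $M_i\cong N_i\#Q$ rel boundary, for some closed $3$--manifold $Q$. If $N_i$ is a product on $P_i$, then collapsing $Q$ and projecting gives a map $M_i\to N_i\to P_i\cong P$. It induces the homomorphism required by $(*)$.

Conversely, assume $(*)$ and consider the composite
\[
\pi_1(P_i)\longrightarrow\pi_1(N_i)\longrightarrow\pi_1(X_i)\longrightarrow\Pi.
\]
It respects the boundary classes, so it is induced by a map $P_i\to P$ that restricts to an orientation-preserving diffeomorphism of the boundaries. Such a map has degree one and is therefore onto on $\pi_1$. The groups $\pi_1(P_i)$, $\pi_1(N_i)$, and $\Pi$ are all free of rank $l$. By the Hopf property, both the composite and $\pi_1(N_i)\to\Pi$ are isomorphisms. So $\pi_1(P_i)\to\pi_1(N_i)$ is an isomorphism, and the product theorem applies.
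\end{proof}

\begin{remark}[Relation to Gay--Kirby trisections]
The definition in \cite{GK,CGP} asks that each $(X_i;W_i,W_{i+1},N_i)$ be diffeomorphic to a standard model. Such trisections satisfy Definition~\ref{def:manifold} and induce open books. Conversely, suppose $X$ induces an open book. The proof above, together with (A), shows that $M_i\cong(P\times I)\#(\#^{k-l}S^1\times S^2)$, with sutures $\partial P\times I$. Moussard \cite[Section 3]{Moussard} shows that this sutured manifold has at most one Heegaard splitting of each genus, up to isotopy. So $(M_i;W_i,W_{i+1})$ is diffeomorphic to its counterpart in the model. The diffeomorphism extends over $N_i$ by Lemma~\ref{lem:cap} and over $X_i$ by (B). Thus $(*)$ characterizes the cubes of Gay--Kirby trisections.
\end{remark}

\section{Examples}\label{sec:examples}

The first example shows that $(*)$ is not automatic, even under the requirement $h_i(w_j)=\omega_j$ of \cite{CJM}.

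\begin{example}\label{ex:nobook}
Take $(g,k;p,b)=(2,2;1,1)$. Then $S$ is free on $x_1,y_1,x_2,y_2$, with $w_1=[x_1,y_1][x_2,y_2]$, and $C$ is free on $\delta,\zeta,\eta$, with $\omega_1=[\zeta,\eta]$. Define three homomorphisms by the table
\[
\begin{array}{c|cccc}
 & x_1 & y_1 & x_2 & y_2\\ \hline
h_1 & 1 & \delta & \zeta & \eta\\
h_2 & \zeta\delta^{-2} & \delta\zeta\delta^{-2} & \delta\zeta\delta^{-1} & \eta\delta^{-1}\\
h_3 & \delta & 1 & \zeta & \eta
\end{array}
\]
The maps $h_1$ and $h_3$ are onto and send $w_1$ to $\omega_1$. The same is true of $h_2$, since $h_2(y_1x_1^{-1})=\delta$ and
\[
h_2(w_1)=(\zeta\delta\zeta^{-1}\delta^{-1})(\delta\zeta\delta^{-1}\eta\zeta^{-1}\eta^{-1})=[\zeta,\eta].
\]
The kernels $K_1$ and $K_3$ are normally generated by $x_1$ and $y_1$ respectively, so
\[
S/K_1K_2=\langle\delta,\zeta,\eta\mid\zeta=\delta^2\rangle,\qquad
S/K_2K_3=\langle\delta,\zeta,\eta\mid\zeta=\delta\rangle,\qquad
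S/K_3K_1=\langle x_2,y_2\rangle.
\]
All three are free of rank $2$, and we have a group trisection of $G=\langle\eta\rangle\cong\Z$.

In $S/K_1K_2$ the element $w_1$ becomes $[\delta^2,\eta]$. Property $(*)$ would therefore make $[\zeta,\eta]$ conjugate in $\Pi=\langle\zeta,\eta\rangle$ to an element $[u^2,v]$. This is impossible, because $\Pi$ maps onto the dihedral group of order $8$, which is non-abelian and in which all squares are central. So no trisection inducing an open book has a cube isomorphic to this one.
\end{example}

The second example explains the conjugates in Definition~\ref{def:group}.

\begin{example}\label{ex:ball}
Take $(g,p,b)=(1,0,2)$ and suppose that $h_i(w_j)=\omega_j$ for all $i$ and $j$. Then $h_i([x_1,y_1])=\omega_1\omega_2=1$, so $h_i(x_1)$ and $h_i(y_1)$ lie in a cyclic subgroup of the free group $C$. The kernel of the induced surjection $H_1(S)=\Z^3\to H_1(C)=\Z^2$ has rank one and contains a non-zero combination of $x_1$ and $y_1$. It is therefore contained in the summand they span. As this holds for each $i$, the element $w_1$ has infinite order in $H_1(G)$. So the $(1,1;0,2)$-trisections of $B^4$ cannot be parametrized with $h_i(w_j)=\omega_j$.
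\end{example}

\section{Final Remarks and Questions}\label{sec:final}

The proof of Theorem~\ref{thm:main} never uses that the three groups $Z_k$ have the same rank, so it applies without change to unbalanced trisections. We have not addressed the categorical refinement in \cite[Section 4]{CJM}, a separate statement that also concerns non-invertible maps.

By Example~\ref{ex:nobook}, the trisections that group theory describes form a strictly larger class than those of Gay and Kirby. We do not know whether the extra ones can be more efficient.

\begin{question}[Minimal Genus]
Does some $4$--manifold have a trisection, in the sense of Definition~\ref{def:manifold}, of smaller genus than all of its trisections that induce an open book?
\end{question}

\begin{thebibliography}{BKKLR}

\bibitem[AGK]{AGK} A.~Abrams, D.~Gay, and R.~Kirby, \emph{Group trisections and smooth $4$--manifolds}, Geom. Topol. \textbf{22} (2018), 1537--1545.

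\bibitem[BKKLR]{BKKLR} S.~Blackwell, R.~Kirby, M.~Klug, V.~Longo, and B.~Ruppik, \emph{A group-theoretic framework for low-dimensional topology}, arXiv:2301.05685.

\bibitem[CGP]{CGP} N.~A. Castro, D.~Gay, and J.~Pinz\'on-Caicedo, \emph{Diagrams for relative trisections}, Pacific J. Math. \textbf{294} (2018), 275--305.

\bibitem[CJM]{CJM} N.~A. Castro, J.~Joseph, and P.~K. McFaddin, \emph{Relative group trisections}, arXiv:2406.14530.

\bibitem[Cer]{Cerf} J.~Cerf, \emph{Sur les diff\'eomorphismes de la sph\`ere de dimension trois $(\Gamma_4=0)$}, Lecture Notes in Math. 53, Springer, 1968.

\bibitem[GK]{GK} D.~Gay and R.~Kirby, \emph{Trisecting $4$--manifolds}, Geom. Topol. \textbf{20} (2016), 3097--3132.

\bibitem[HH]{HH} U.~Hamenst\"adt and S.~Hensel, \emph{The geometry of the handlebody groups I: Distortion}, arXiv:1101.1838.

\bibitem[Hat]{Hatcher} A.~Hatcher, \emph{Notes on basic $3$--manifold topology}, lecture notes, Cornell University.

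\bibitem[Hem]{Hempel} J.~Hempel, \emph{$3$--Manifolds}, Ann. of Math. Studies 86, Princeton University Press, 1976.

\bibitem[Jac]{Jaco} W.~Jaco, \emph{Heegaard splittings and splitting homomorphisms}, Trans. Amer. Math. Soc. \textbf{144} (1969), 365--379.

\bibitem[LP]{LP} F.~Laudenbach and V.~Po\'enaru, \emph{A note on $4$--dimensional handlebodies}, Bull. Soc. Math. France \textbf{100} (1972), 337--344.

\bibitem[LR]{LR} C.~J. Leininger and A.~W. Reid, \emph{The co-rank conjecture for $3$--manifold groups}, Algebr. Geom. Topol. \textbf{2} (2002), 37--50.

\bibitem[MT]{MT} J.~Morgan and G.~Tian, \emph{Ricci flow and the Poincar\'e conjecture}, Clay Math. Monographs 3, Amer. Math. Soc., 2007.

\bibitem[Mou]{Moussard} D.~Moussard, \emph{On diffeomorphisms of $4$--dimensional $1$--handlebodies}, arXiv:2412.10210.

\bibitem[ZVC]{ZVC} H.~Zieschang, E.~Vogt, and H.-D. Coldewey, \emph{Surfaces and planar discontinuous groups}, Lecture Notes in Math. 835, Springer, 1980.

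\end{thebibliography}

\end{document}
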